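\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\mot}{{\mathfrak{h}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\pr}{{\mathrm{pr}}}

\title{Chow motives of simply $K$-equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of C.-L.~Wang predicts that $K$-equivalent smooth
projective varieties have isomorphic Chow motives. We prove it with
rational coefficients, in every dimension and characteristic, for
simple $K$-equivalences: those resolved by one smooth blow-up on each
side.

In characteristic zero the same argument covers weighted blow-ups, and
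flops of flag bundles with arbitrary normal bundles. It uses neither a
classification nor the finite-dimensionality of any motive.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{intro}

Motivic integration is very good at showing that two varieties have
the same invariants, and much less good at producing a correspondence
between them. Recall that a birational map $\varphi:X\dashrightarrow Y$
of smooth projective varieties is a {\em $K$-equivalence\/} if $K_X$
and $K_Y$ have the same pull-back to a common resolution. In
characteristic zero, $X$ and $Y$ then have the same Betti numbers, by
work of Victor Batyrev and Chin-Lung Wang (\cite{Bat}, \cite{W1}).
Wang conjectured that this is explained by an isomorphism of Chow
motives, given by the graph of $\varphi$ and correction terms
(\cite{W2}; see also \cite{LLW}). In this note we show that, for a
class of birational maps, the equality of Betti numbers already forces
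such an isomorphism to exist.

We work over an algebraically closed field. Chow rings $A^*$ and Chow
motives $\mot$ have rational coefficients, and Betti numbers are
$\ell$-adic. Call a morphism $p:P\to C$ of smooth connected projective
varieties a {\em Leray--Hirsch map\/} if there are homogeneous classes
$b_0=1,b_1,\dots,b_m$ in $A^*(P)$ which form a basis of
$A^*(P\times T)$ over $A^*(C\times T)$ for every smooth projective $T$.
Projective bundles and flag bundles of vector bundles are examples.

\begin{theorem}\label{main}
Let $\varphi:X\dashrightarrow Y$ be a birational map of smooth
projective varieties, and let $\Gamma\subset X\times Y$ be the closure
of its graph. Suppose that $\varphi$ restricts to an isomorphism
$X\setminus C\to Y\setminus C'$, where $C\subsetneq X$ and
$C'\subsetneq Y$ are smooth, connected and closed, and that there are
Leray--Hirsch maps
$$\xymatrix{
& P \ar[ld]_p \ar[rd]^q \\
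C & & C'
}$$
such that the image of $P$ in $C\times C'$ contains
$\Gamma\cap(C\times C')$.

If $X$ and $Y$ have the same Betti numbers, then there is a rational
cycle $\Theta$, supported on $C\times C'$, such that
$$\Gamma+\Theta:\ \mot(X)\longrightarrow\mot(Y)$$
is an isomorphism.
\end{theorem}

A $K$-equivalence is {\em simple\/} if it is resolved by a variety
which is the blow-up of both $X$ and $Y$ along smooth connected
centers. These maps were studied by Duo Li \cite{Li} and by Akihiro
Kanemitsu \cite{Kan}, who classified them over $\mathbb C$ in dimension
at most eight. For them one may take $P$ to be the exceptional divisor.

\begin{corol}\label{wang}
Let $\varphi:X\dashrightarrow Y$ be a $K$-equivalence of smooth
projective varieties. Then $\mot(X)\cong\mot(Y)$ in each of the
following cases.
\begin{itemize}
\item[(a)] $\varphi$ is simple, in any characteristic.
\item[(b)] The characteristic is zero, and $\varphi$ is resolved by a
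stack which is a weighted blow-up of both $X$ and $Y$ along smooth
connected centers, with the same exceptional divisor.
\item[(c)] The characteristic is zero, and $\varphi$ is induced by
birational contractions $X\to\overline X\leftarrow Y$ whose exceptional
loci are flag bundles over one smooth connected subvariety of
$\overline X$, and which are isomorphisms over its complement.
\end{itemize}
\end{corol}

Thus in these cases, and for compositions of such maps, $X$ and $Y$
have isomorphic rational Chow groups in each codimension, and one of
the two motives is finite-dimensional in the sense of Kimura
\cite{Kim} if and only if the other is. In (c) nothing is asked of the
normal bundles. We do {\em not\/} prove Wang's conjecture for an
arbitrary $K$-equivalence; the end of \S\ref{proof} indicates where
the argument stops.

The closest earlier results are those of Lee, Lin and Wang for ordinary
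and Mukai flops \cite{LLW}, of Fu and Wang for stratified Mukai flops
\cite{FW}, and of Rie\ss\ for hyperk\"ahler manifolds \cite{Rie}. There
the correspondence comes from an explicit local model or from a
deformation. For general $K$-equivalences the known results are
cohomological; see for instance \cite{SS}.

The difficulty in the general case is one of cancellation. The change
of variables formula gives $[X]=[Y]$ in the Grothendieck ring of
varieties once the classes $[\Pbb^\mu]$ are inverted; this form of the
statement is proved by weak factorization in Theorem~2.1 of
\cite{Alu}. To pass to an isomorphism one has to remove both a tensor
factor and a direct summand. This would be possible if Chow motives
satisfied the Krull--Schmidt theorem, as they do under Kimura's
conjecture. Our method also gives an unconditional instance of such a
cancellation:

\begin{corol}\label{cancel}
If a smooth connected projective variety is the projectivization of a
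vector bundle on $C$ and of a vector bundle of the same rank on $C'$,
then $\mot(C)\cong\mot(C')$.
\end{corol}

The point of the proof is that the correspondences which actually occur
generate a finite-dimensional algebra, however large the Chow groups
may be. The reason is that the operators comparing the two
Leray--Hirsch structures obey a Leibniz rule. For $\Pbb^1$-bundles this
is the familiar rule for Demazure's operators \cite{Dem}; see
\cite{OSWW} for the geometry of varieties with several
$\Pbb^1$-fibrations. We prove the finiteness in \S\ref{basic}, where we
also find that the algebra has only one simple module up to shift. It
follows that its idempotents are classified by Poincar\'e polynomials,
and Theorem~\ref{main} is deduced from this in \S\ref{proof}.

\section{The basic finiteness}\label{basic}

Fix Leray--Hirsch maps $p:P\to C$ and $q:P\to C'$, with bases $(b_i)$
and $(b'_i)$. Since $A^0(P)=\Qbb$, the classes $b_i$ and $b'_i$ have
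positive degree for $i>0$.

{\bf Notation:} $T$ denotes a smooth connected projective variety. An
{\em operator\/} of degree $r$ from $V$ to $W$ is a correspondence in
$A^{\dim V+r}(V\times W)$. It maps $A^*(V\times T)$ to
$A^{*+r}(W\times T)$, and it is determined by its value on the diagonal
$\Delta_V$, for $T=V$ (\cite{Ful}, \S16.1). We write $p$ for
$p\times\id_T$, and regard classes on $V$ as classes on $V\times T$ and
as operators of multiplication.

There are unique operators $u_i$ from $C$ to $C'$ and $u'_i$ from $C'$
to $C$ such that
\begin{equation}\label{defu}
p^*x=\sum_i b'_i\cdot q^*u_i(x),\qquad
q^*y=\sum_i b_i\cdot p^*u'_i(y)
\end{equation}
for all $T$, all $x\in A^*(C\times T)$ and all $y\in A^*(C'\times T)$.
Indeed, they are defined by the cases $x=\Delta_C$ and
$y=\Delta_{C'}$, which then imply the others. The operators $u_0$ and
$u'_0$ have degree zero and send $1$ to $1$. All the others have
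negative degree.

If $S$ is a set of homogeneous classes on $C$ and on $C'$, let $\cA(S)$
be the graded $\Qbb$-algebra of operators on $C\sqcup C'$ generated by
$\id_C$, $\id_{C'}$, the $u_i$, the $u'_i$, and the elements of $S$.

\begin{theorem}\label{finite}
Every finite set of homogeneous classes on $C$ and $C'$ is contained in
a finite set $S$ such that
\begin{itemize}
\item[(i)] the algebra $\cA(S)$ is finite-dimensional;
\item[(ii)] it has exactly one simple graded module, up to isomorphism
and shift of the grading.
\end{itemize}
\end{theorem}

Both assertions come from two elementary identities. Define
$\gamma^l_{ij}\in A^*(C')$ by
$b'_ib'_j=\sum_l b'_l\cdot q^*\gamma^l_{ij}$, and let
$\delta_{il}\in A^*(C)$ be the coefficient of $b_0$ in the expansion of
$b'_ib_l$ in the basis $(b_j)$. These classes, together with the ones
obtained by exchanging $C$ and $C'$, will be called the {\em structure
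constants}.

\begin{lemma}\label{identities}
For $x,z\in A^*(C\times T)$,
\begin{align}
u_l(xz)&=\sum_{i,j}\gamma^l_{ij}\,u_i(x)\,u_j(z),\label{leibniz}\\
u'_0u_0(x)&=x-\sum_{i>0}\sum_l\delta_{il}\,u'_lu_i(x).\label{inverse}
\end{align}
The same formulas hold with $C$ and $C'$ exchanged.
\end{lemma}

\begin{proof}
For (\ref{leibniz}), multiply the expansions (\ref{defu}) of $p^*x$ and
$p^*z$, and take the coefficient of $b'_l$. For (\ref{inverse}), use
(\ref{defu}) twice:
$$p^*x=\sum_{i,l}b'_ib_l\cdot p^*u'_lu_i(x).$$
Now take the coefficient of $b_0$. The terms with $i=0$ contribute
exactly $u'_0u_0(x)$.
\end{proof}

Say that a pair of graded $\Qbb$-subalgebras
$R\subset A^*(C\times T)$, $R'\subset A^*(C'\times T)$ is {\em stable\/}
if it contains the structure constants, and if $u_i(R)\subset R'$ and
$u'_i(R')\subset R$ for all $i$.

\begin{prop}\label{stable}
Every finite set $G$ of homogeneous classes on $C\times T$ and
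$C'\times T$ is contained in a finite-dimensional stable pair.
\end{prop}

\begin{proof}
We may assume that $G$ contains the structure constants. For a class
$g$ on $C\times T$ put $g^\sharp=u_0(g)$, and call the classes $u_i(g)$
with $i>0$ the {\em descendants\/} of $g$. For a class on $C'\times T$
make the same definitions with the $u'_i$. Descendants have smaller
degree than $g$.

We enlarge $G$ in stages, one for each degree $d$, from the largest
degree down to $0$. At stage $d$ we first adjoin $g^\sharp$ for each
$g$ of degree $d$ present at the start of the stage. We then adjoin the
descendants of all elements of degree $d$, old and new. Later stages
only add classes of degree less than $d$. The resulting set, still
denoted $G$, is finite and has two properties:
\begin{itemize}
\item the descendants of an element of $G$ lie in $G$;
\item if $g\in G$, then either $g^\sharp\in G$, or $g=f^\sharp$ for some
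$f\in G$.
\end{itemize}

Let $R$ and $R'$ be the subalgebras generated by the elements of $G$ on
$C\times T$ and on $C'\times T$. They are finite-dimensional, since
classes of degree zero are scalars and classes of positive degree are
nilpotent.

We prove by induction on $d$ that the operators $u_i$, $u'_i$ send the
elements of degree at most $d$ of this pair into the pair. The claim is
empty for $d<0$. By (\ref{leibniz}), it suffices to consider a generator
$g\in G$ of degree at most $d$. Its descendants lie in $G$, so only
$g^\sharp$ needs attention, and only when $g=f^\sharp$ with $f\in G$. By
symmetry we may suppose that $f$ is a class on $C\times T$. Then
(\ref{inverse}) gives
$$g^\sharp=u'_0u_0(f)=f-\sum_{i>0}\sum_l\delta_{il}\,u'_l(u_i(f)).$$
Here each $u_i(f)$ lies in $G$ and has degree less than $d$. By
induction $u'_l(u_i(f))\in R$, and therefore $g^\sharp\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
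Apply Proposition~\ref{stable} with $T$ a point. This gives a
finite-dimensional stable pair $R_0\subset A^*(C)$,
$R'_0\subset A^*(C')$ containing the given classes. Let $S$ consist of
these classes together with homogeneous bases of $R_0$ and $R'_0$, and
put $\cA=\cA(S)$.

(i) Apply the proposition again, with $T=C$, to $S\cup\{\Delta_C\}$. If
$(R,R')$ is the resulting pair, then $\cA$ preserves $R\oplus R'$. The
map $a\mapsto a(\Delta_C)$ therefore embeds $\cA\cdot\id_C$ in the
finite-dimensional space $R\oplus R'$. The same argument applies to
$\cA\cdot\id_{C'}$.

(ii) The space $V=R_0\oplus R'_0$ is a graded $\cA$-module. A graded
submodule which is nonzero in degree $0$ contains $(1,0)$ or $(0,1)$,
as one sees by applying $\id_C$ and $\id_{C'}$. It then contains both,
since $u_0(1)=1$ and $u'_0(1)=1$, and so it is all of $V$. Thus the sum
of the proper graded submodules of $V$ is proper, and $V$ has a unique
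simple graded quotient. It remains to show that every simple graded
module $L$ is a quotient of a shift of $V$.

By (i), $L$ is finite-dimensional. Write $L=L_C\oplus L_{C'}$ according
to the idempotents $\id_C$ and $\id_{C'}$, and let $d$ be the lowest
degree in which $L$ is nonzero. The operators $u_i$ and $u'_i$ with
$i>0$ kill $L^d$. Formula (\ref{inverse}) and its counterpart are
identities in $\cA$, so $u_0$ and $u'_0$ are inverse isomorphisms
between $L^d_C$ and $L^d_{C'}$. Choose $0\ne x\in L^d_C$ and put
$y=u_0x$, so that $x=u'_0y$.

For $c\in R_0$, formula (\ref{leibniz}) gives the identity
$u_l\circ c=\sum_{i,j}\gamma^l_{ij}\,u_i(c)\circ u_j$ in $\cA$. Since
$\gamma^l_{i0}$ is $1$ for $i=l$ and $0$ otherwise, we obtain
$$u_l(c\,x)=u_l(c)\,y.$$
Likewise $u'_l(c'y)=u'_l(c')\,x$ for $c'\in R'_0$. Hence
$(c,c')\mapsto cx+c'y$ is an $\cA$-linear map $V\to L$ of degree $d$.
It is nonzero, and so it is onto.
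\end{proof}

Write $M\{i\}$ for the tensor product of a motive $M$ with the $i$-th
power of the Lefschetz motive, and call it a {\em twist\/} of $M$. A
morphism $\mot(V)\{i\}\to\mot(W)\{j\}$ is an operator of degree $i-j$.

\begin{corol}\label{base}
With $S$ as in Theorem~\ref{finite}, there is a motive $B$, cut out by
a primitive idempotent of degree zero in $\cA(S)$, such that $\mot(C)$
and $\mot(C')$ are isomorphic to direct sums of twists of $B$, by means
of operators in $\cA(S)$. The Poincar\'e polynomial of $B$ is nonzero.
\end{corol}

\begin{proof}
Put $\cA=\cA(S)$, and write $\id_C$ and $\id_{C'}$ as sums of orthogonal
primitive idempotents of degree zero. If $e$ and $f$ are two of these,
then $\cA e$ and $\cA f$ are graded projective covers of simple graded
modules. By Theorem~\ref{finite}(ii) they are isomorphic up to shift.
This means that there are homogeneous elements $a\in e\cA f$ and
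$a'\in f\cA e$ with $aa'=e$ and $a'a=f$. So the motives cut out by $e$
and $f$ are twists of one another; let $B$ be any one of them. Its
cohomology is nonzero because that of $C$ is.
\end{proof}

In particular, two finite direct sums of twists of $B$ are isomorphic
as soon as their Poincar\'e polynomials agree: dividing by the
Poincar\'e polynomial of $B$ recovers the multiplicities. This proves
Corollary~\ref{cancel}, since there $C$ and $C'$ have the same Betti
numbers by the projective bundle formula.

\section{Proof of the theorem}\label{proof}

We now place ourselves in the situation of Theorem~\ref{main}, and
denote the inclusions by $\iota:C\to X$ and $\kappa:C'\to Y$. The
graph $\Gamma$ is an operator of degree zero from $X$ to $Y$, and its
transpose $\Gamma^t$ goes in the opposite direction. The first step is
to see that their failure to be mutually inverse is measured inside the
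algebra of \S\ref{basic}.

\begin{lemma}\label{relations}
The set $S$ in Theorem~\ref{finite} can be chosen so that, with
$\cA=\cA(S)$,
$$\iota^*\iota_*\in\cA,\qquad
\Gamma\iota_*\in\kappa_*\cA,\qquad
\kappa^*\Gamma\in\cA\,\iota^*,\qquad
\Gamma^t\Gamma-\id_X\in\iota_*\cA\,\iota^*,$$
and so that the same relations hold with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
It is enough to show that each relation holds once $S$ contains
finitely many suitable classes. The operator $\iota^*\iota_*$ is
multiplication by the top Chern class of the normal bundle of $C$,
which settles the first one.

Let $D\subset C\times C'$ be the image of $P$. With rational
coefficients, push-forward along a proper surjection is onto. So a
cycle on $D$ comes from some $\xi\in A^*(P)$, and by (\ref{defu}) it
acts as
\begin{equation}\label{one}
x\longmapsto q_*(\xi\cdot p^*x)=\sum_i q_*(\xi b'_i)\,u_i(x).
\end{equation}
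Similarly, a cycle on $D\times_{C'}D$ comes from a cycle $\alpha$ on
$P\times_{C'}P$. Put $\xi_i=\pr_{2*}(\pr_1^*b'_i\cap\alpha)\in A^*(P)$.
Since $q\circ\pr_1=q\circ\pr_2$, the projection formula shows that the
resulting operator from $C$ to $C$ is
\begin{equation}\label{two}
x\longmapsto\sum_i p_*\bigl(\xi_i\cdot q^*u_i(x)\bigr)
=\sum_{i,l}p_*(\xi_ib_l)\,u'_lu_i(x).
\end{equation}
Each of the operators (\ref{one}) and (\ref{two}) lies in $\cA(S)$ when
$S$ contains the finitely many coefficients displayed.

Because $\varphi$ is an isomorphism from $X\setminus C$ to
$Y\setminus C'$, we have equalities of sets
$$\Gamma\cap(C\times Y)=\Gamma\cap(X\times C')
=\Gamma\cap(C\times C')\subset D.$$
The correspondences $\Gamma\iota_*$ and $\kappa^*\Gamma$ are refined
intersections of $\Gamma$ with $C\times Y$ and with $X\times C'$
(\cite{Ful}, \S8.1), so they are represented by cycles on $D$. The
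second and third relations now follow from (\ref{one}).

Finally, $\Gamma^t\Gamma$ is the push-forward to $X\times X$ of the
refined intersection of $\Gamma\times X$ and $X\times\Gamma^t$ in
$X\times Y\times X$. This is a class on $\Gamma\times_Y\Gamma$. Over
$Y\setminus C'$ the intersection is transversal and coincides with the
diagonal copy of $\Gamma$, whose push-forward is $\Delta_X$. By the
localization sequence, the difference between the two classes is
supported over $C'$, hence on $D\times_{C'}D$. The last relation follows
from (\ref{two}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\cA$ as in Lemma~\ref{relations}, and $B$ as in
Corollary~\ref{base}. Consider the following graded spaces of
operators, where the column gives the source, the row gives the target,
and only composable products are taken:
$$\begin{array}{c|ccc}
 & X & Y & C\sqcup C'\\ \hline
X & \Qbb\,\id_X+\iota_*\cA\,\iota^* & \Qbb\,\Gamma^t+\iota_*\cA\,\kappa^*
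  & \iota_*\cA\\
Y & \Qbb\,\Gamma+\kappa_*\cA\,\iota^* & \Qbb\,\id_Y+\kappa_*\cA\,\kappa^*
  & \kappa_*\cA\\
C\sqcup C' & \cA\,\iota^* & \cA\,\kappa^* & \cA
\end{array}$$
By Lemma~\ref{relations} they are closed under composition. They thus
define a subcategory of Chow motives, whose objects are the twists of
the motives of $X$, $Y$, $C$ and $C'$. Let $\cB$ be obtained from it by
adjoining finite direct sums and images of idempotents. By
Theorem~\ref{finite}(i), the spaces of morphisms in $\cB$ are
finite-dimensional. Hence $\cB$ is a Krull--Schmidt category: each
object is a finite sum of objects with local endomorphism rings
(\cite{Kra}, \S4).

Decompose, in $\cB$,
$$\mot(X)=X_0\oplus M,\qquad \mot(Y)=Y_0\oplus N,$$
where $M$ and $N$ are sums of twists of $B$, and no indecomposable
summand of $X_0$ or $Y_0$ is isomorphic to a twist of $B$. Let $I$ be
the ideal of morphisms of $\cB$ that factor through a sum of twists of
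$B$. By Corollary~\ref{base}, it is the same to factor through a sum of
twists of $\mot(C)$ and $\mot(C')$. An endomorphism of $X_0$ or of $Y_0$
which lies in $I$ belongs to the radical of the endomorphism ring,
since these objects have no summand in common with a sum of twists
of~$B$.

Let $F_0:X_0\to Y_0$ and $F'_0:Y_0\to X_0$ be the components of $\Gamma$
and $\Gamma^t$. All other components lie in $I$, and
Lemma~\ref{relations} shows that $\Gamma$ and $\Gamma^t$ are inverse to
each other modulo $I$. So $F'_0F_0$ and $F_0F'_0$ differ from the
identity by elements of the radical, and $F_0$ is an isomorphism.

Since $X$ and $Y$ have the same Betti numbers, it follows that $M$ and
$N$ have the same Poincar\'e polynomial. As observed after
Corollary~\ref{base}, there is then an isomorphism $F_1:M\to N$ in
$\cB$. The sum $F=F_0\oplus F_1$ is an isomorphism
$\mot(X)\to\mot(Y)$, and $\Theta=F-\Gamma$ lies in $I$. The table shows
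that $\Theta\in\kappa_*\cA\,\iota^*$, so $\Theta$ is represented by a
cycle on $C\times C'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{wang}]
(a) We may assume that $\varphi$ is not an isomorphism. Let $Z$ be the
common blow-up, with centers $C$, $C'$ of codimensions $d$, $d'$ and
exceptional divisors $E$, $E'$. The equality of the relative canonical
divisors reads $(d-1)E=(d'-1)E'$, so $E=E'$ and $d=d'$. Thus $P=E$ is a
$\Pbb^{d-1}$-bundle over both centers, and it maps onto
$\Gamma\cap(C\times C')$ because $Z$ maps onto $\Gamma$. The projective
bundle formula shows that $C$ and $C'$ have the same Betti numbers, and
the blow-up formula gives the same for $X$ and $Y$. So
Theorem~\ref{main} applies.

In the two remaining cases the Betti numbers of $X$ and $Y$ agree by
\cite{Bat}, \cite{W1}.

(b) Again take for $P$ the exceptional divisor, which is now a smooth
proper Deligne--Mumford stack. It is a weighted projective bundle over
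each center. The rational Chow ring of such a bundle, with fibers of
dimension $d-1$, is free over that of the base on $1,h,\dots,h^{d-1}$,
where $h=c_1(\mathcal O(1))$ (\cite{AO}). This applies equally after
multiplying by $T$, so both projections have the Leray--Hirsch
property. In our arguments $P$ entered only through products,
pull-backs, the projection formula, and the surjectivity of rational
push-forward along proper surjections. These hold for
Deligne--Mumford stacks by \cite{Vis}, so the proof of
Theorem~\ref{main} applies as it stands.

(c) Let $C\to W\leftarrow C'$ be the two exceptional loci, with
$W\subset\overline X$, and take $P=C\times_WC'$. This is a flag bundle
over both $C$ and $C'$. It contains $\Gamma\cap(C\times C')$, since
$\Gamma\subset X\times_{\overline X}Y$.
\end{proof}

For a general $K$-equivalence the exceptional loci are singular, and a
factorization involves smaller centers inside them. The resulting
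operators include push-forwards from those centers, for which we have
no analog of (\ref{leibniz}). We do not know whether a
finite-dimensional algebra can be arranged to contain them, and so the
general case of Wang's conjecture is left open here.

\end{document}
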